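# Radial excitations in the $\tau\to\nu_\tau\rho^0\pi^-$ decay: sharp bounds and a calculated $a_1(1640)$ mixing parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Nambu–Jona-Lasinio (NJL) amplitude of the decay $\tau\to\nu_\tau\rho^0\pi^-$ is the two-site case of a chain of hidden local symmetries. Longer chains contain any number of radial excitations, have no mixing parameters, and obey PCAC, the soft-pion theorem and the Weinberg sum rules. For every chain we bound the axial form factor from below in terms of $f_\pi$, $f_\rho$, $m_\rho$ and $m_{a_1}$. With the measured values, the excited states multiply the $a_1(1260)$ residue by at least 2.0 and the leading-order $\tau\to\nu_\tau a_1$ rate by at least 4.0. Both constants are optimal. When $\rho(1450)$ and $a_1(1640)$ are included, the masses fix the mixing parameter $\beta_{a_1'}=-0.15$, the width $\Gamma_{a_1}=386$ MeV and a branching ratio of 9.7%.

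## I. Introduction

Each of the two modes $\tau\to\nu_\tau3\pi$ has a branching ratio close to 9% [1], and both proceed mainly through $a_1(1260)\to\rho\pi$. The subprocess $\tau\to\nu_\tau\rho^0\pi^-$ therefore tests chiral models at energies where radial excitations begin to matter.

Osipov [2] found that the ground states of the NJL model give too small a rate. He added the $a_1(1640)$ to the $a_1$ propagator with a weight $\beta_{a_1'}$, which rescales the ground-state residue by $1/(1+\beta_{a_1'})$. With the estimate $\beta_{a_1'}=-0.56$ and measured widths, his preferred inputs give a branching ratio near 5.8%. The increase comes from the rescaling, so it rests on a number that was not calculated. Vector excitations and higher axial states were left out.

The decay has also been studied with current algebra [3], heavy vector meson perturbation theory [4], resonance chiral theory [5] and unitarized amplitudes [6,7]. The nonlocal NJL model gives 1.1% with $a_1$–$\pi$ transitions and 4.96% without them [8]. A recent local NJL calculation, which includes the $f_0(500)$ and takes the resonance widths from experiment, gives $(9.15\pm1.37)\%$ for the three-pion mode [9]. Each of these works uses a fixed small set of resonances. None controls the effect of the remaining ones.

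Here we obtain such control in the open moose model of Son and Stephanov [10], which extends generalized hidden local symmetry [11]. The model and its vertices are due to these authors. Its generalized Weinberg sum rules were found in [12,13] and solved for the decay constants in [13]. Short chains were compared with meson data in [14]. To our knowledge, the bounds (12)–(15), their optimality, and the calculation of $\beta_{a_1'}$ and of the spectrum from the masses are new. They are statements about this class of Lagrangians, not about QCD.

Section II gives the amplitude and relates it to the NJL result. The bounds are derived in Sec. III. Section IV introduces the widths, Sec. V contains the numbers, and Sec. VI concludes.

## II. Lagrangian and amplitude

Take $N\ge2$ sites $-1<x_1<\dots<x_N<1$ with weights $\sigma_j>0$, arranged symmetrically under $x\to-x$. Put $x_0=-1$, $x_{N+1}=1$ and $l_j=x_j-x_{j-1}$. Each site carries an $SU(2)$ gauge field $A^j_\mu$ and each link a unitary field $\Sigma_j$. The Lagrangian is

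$$
\mathcal L=\sum_{j=1}^{N+1}\frac{f_\pi^2}{2l_j}\,{\rm tr}|D_\mu\Sigma_j|^2-\sum_{j=1}^N\frac{f_\pi^2\sigma_j}{4}\,{\rm tr}(F^j_{\mu\nu})^2+\frac{f_\pi^2m_\pi^2}{4}\,{\rm tr}(U+U^\dagger),\tag{1}
$$

where $D\Sigma_j=\partial\Sigma_j-iA^{j-1}\Sigma_j+i\Sigma_jA^j$ and $U=\Sigma_1\cdots\Sigma_{N+1}$. The end fields are the external sources, $A^0=v-a$ and $A^{N+1}=v+a$.

Choose the gauge $\Sigma_j=\exp(il_j\vec\pi\cdot\vec\tau/2f_\pi)$ and interpolate $A^j$ linearly in $x$. Through cubic order in the fields, the link terms become

$$
\frac14\int_{-1}^1dx\,\big(\partial_\mu\vec\pi+f_\pi\vec A'_\mu-\vec\pi\times\vec A_\mu\big)^2,\tag{2}
$$

where the prime means $\partial_x$. The quadratic cross term integrates to $f_\pi\,\vec a^{\,\mu}\cdot\partial_\mu\vec\pi$, so the pion does not mix with the resonances.

Transverse fields of invariant mass squared $s$ obey

$$
-y''=s\,\sigma y,\qquad \sigma(x)=\sum_j\sigma_j\delta(x-x_j).\tag{3}
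$$

From now on all integrals run over $[0,1]$, and a site at $x=0$ counts with half its weight.

The mesons are the solutions $\psi_n$ with $\psi_n(1)=0$ and $s=\lambda_n=m_n^2$. Even solutions are vector mesons ($n=1,3,\dots$) and odd solutions are axial-vector mesons ($n=2,4,\dots$). The two kinds alternate in mass [10], beginning with $\rho$ and $a_1$. We normalize $\int\psi_n^2d\sigma=1$ and choose $c_n\equiv-\psi_n'(1)>0$. A canonical meson field then enters $A$ with the profile $\psi_n/f_\pi$, and its decay constant is given by $f_nm_n=f_\pi c_n$.

We need three solutions of (3):

- $P(x,s)$ is even, with $P(0,s)=1$.
- $Q(x,s)$ is odd, with $Q'(0,s)=1$.
- $\chi(x,s)$ has $\chi(1,s)=0$ and $\chi'(1,s)=-1$.

Put $D_V(s)=P(1,s)$ and $D_A(s)=Q(1,s)$. These are the products of $1-s/\lambda_n$ over odd and even $n$, respectively. Since $PQ'-P'Q=1$,

$$
\chi=D_AP-D_VQ.\tag{4}
$$

A transverse axial source has the profile $u(x,s)=Q(x,s)/D_A(s)$, and a longitudinal one has $u(x,0)=x$. Equation (2) gives the vertices $g_{\rho\pi\pi}\,\vec\rho^{\,\mu}\cdot(\vec\pi\times\partial_\mu\vec\pi)$ and $-\Phi\,\vec a^{\,\mu}\cdot(\vec\pi\times\vec\rho_\mu)$, where $f_\pi g_{\rho\pi\pi}=\int\psi_1dx$ and

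$$
\Phi(s)=\int(\psi_1u'-\psi_1'u)\,dx=c_1+(s-\lambda_1)\int x\psi_1u\,d\sigma .\tag{5}
$$

The second form follows by partial integration: the Wronskian in the first integral equals $c_1$ at $x=1$, and its derivative is $-(s-\lambda_1)\sigma\psi_1u$. The first form gives $\Phi(0)=2f_\pi g_{\rho\pi\pi}$, so pion exchange contributes $\Phi(0)k_\mu k_\nu/(m_\pi^2-s)$. Here $k$ is the $\rho\pi$ momentum and $s=k^2$.

Up to a phase, the decay amplitude is $G_FV_{ud}\,\bar\nu_\tau\gamma^\mu(1-\gamma_5)\tau\,F_\mu$ with

$$
F_\mu=\left[\Phi(s)\Big(g_{\mu\nu}-\frac{k_\mu k_\nu}{s}\Big)+\frac{m_\pi^2\,\Phi(0)}{m_\pi^2-s}\,\frac{k_\mu k_\nu}{s}\right]\epsilon^{*\nu}.\tag{6}
$$

Its divergence is the pion pole alone, as PCAC requires. Equation (5) also gives $\Phi(m_\rho^2)=f_\rho m_\rho/f_\pi$, which is the soft-pion theorem [4]. Both relations hold for every $N$.

Green's identity gives $\int\psi_nu\,d\sigma=c_n/(\lambda_n-s)$ for even $n$. Expanding $u$ in these modes, we find

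$$
\Phi(s)=c_1+(s-\lambda_1)\sum_{n\ \rm even}\frac{c_nX_n}{\lambda_n-s},\qquad X_n=\int x\psi_1\psi_n\,d\sigma.\tag{7}
$$

The $a_n\rho\pi$ coupling and the coefficient of $1/(\lambda_n-s)$ at the pole are

$$
g_n=(\lambda_n-\lambda_1)X_n/f_\pi,\qquad R_n=f_\pi c_ng_n.\tag{8}
$$

Consider now two sites at $\pm z$, and define $g_A=m_\rho^2/m_{a_1}^2$. Solving (3) gives $z=X_2=g_A$ and $c_1^2=c_2^2=m_\rho^2/(1-g_A)$. Hence

$$
\Phi^{\rm NJL}(s)=m_\rho\sqrt{1-g_A}\left(1+\frac{m_\rho^2}{m_{a_1}^2-s}\right).\tag{9}
$$

With the NJL relation $g_\rho^2f_\pi^2=(1-g_A)m_\rho^2$, Eqs. (6) and (9) are exactly the ground-state amplitude of [2]. We label all two-site quantities "NJL".

## III. Radially excited states

Adding sites introduces no mixing parameters. By the theorem of Stieltjes and Krein [15], every sequence $0<\lambda_1<\dots<\lambda_N$ is the spectrum of exactly one symmetric chain. The masses and $f_\pi$ thus determine the whole amplitude.

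At $x=1$ the Wronskian gives $Q'/D_A-P'/D_V=1/(D_VD_A)$. Comparing residues, one recovers the formula of [13],

$$
\frac{f_n^2}{f_\pi^2}=\prod_{k\ne n}\Big|1-\frac{\lambda_n}{\lambda_k}\Big|^{-1}.\tag{10}
$$

Write $D_V=(1-s/\lambda_1)E_V$ and $D_A=(1-s/\lambda_2)E_A$, so that $E_V$ and $E_A$ contain only excited states. Equation (10) shows that one combination of all the excited masses is measurable:

$$
C\equiv\frac1{E_V(\lambda_1)E_A(\lambda_1)}=(1-g_A)\frac{f_\rho^2}{f_\pi^2}\ \ge1 .\tag{11}
$$

Let $r=1/g_A$. We shall prove three results, valid for every chain. The first bounds the $a_1$ decay constant:

$$
C^{\,r}\le\Big(\frac{f_{a_1}}{f_{a_1}^{\rm NJL}}\Big)^2\le C^{\,r'},\qquad r'=\frac{\ln(1-\lambda_2/\lambda_3)}{\ln(1-\lambda_1/\lambda_3)}.\tag{12}
$$

The second bounds the form factor for $m_\rho^2\le s<m_{a_1}^2$:

$$
\Phi(s)\ge\frac{f_\rho m_\rho}{f_\pi}\left(1+\kappa\,\frac{s-m_\rho^2}{m_{a_1}^2-s}\right),\qquad
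\kappa=\min\Big\{g_AC^{(r-1)/2},\ 1-\frac{f_\pi^2}{f_\rho^2}\Big\}.\tag{13}
$$

For the physical parameters the first entry of the minimum is the smaller one. The limit $s\to m_{a_1}^2$ then gives

$$
R_2/R_2^{\rm NJL}\ge C^{\,r/2}.\tag{14}
$$

This replaces the factor $1/(1+\beta_{a_1'})$ of [2]. The third result bounds all the strong couplings together:

$$
\sum_{n\ \rm even}\frac{g_n^2}{\lambda_n-\lambda_1}\le\frac{4m_\rho^2}{\pi^2f_\pi^2}.\tag{15}
$$

### A. Decay constant

By (10), the ratio in (12) is $\prod_{k\ge3}(1-rt_k)^{-1}$ with $t_k=\lambda_1/\lambda_k$, while $C=\prod_{k\ge3}(1-t_k)^{-1}$.

Put $v=-\ln(1-t)$ and $h(v)=-\ln(1-rt)$. Then $h(0)=0$, and $h'(v)=r/[r-(r-1)e^v]$ increases from the value $r$. Therefore $rv\le h(v)\le r'v$ for $t\le t_3$. Summing over $k$ gives (12).

The lower estimate has a consequence that we use repeatedly. If $L(s)$ is a polynomial with $L(0)=1$ whose zeros are all real and at least $\lambda_2$, then

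$$
0\le L(\lambda_2)\le L(\lambda_1)^r\le1.\tag{16}
$$

### B. Form factor

For fixed $0<x<1$, the functions $P$, $Q/x$ and $\chi/(1-x)$ are polynomials in $s$ that equal 1 at $s=0$. Their zeros are the eigenvalues of the part of the chain to the left of $x$ (for $P$ and $Q$) or to the right of $x$ (for $\chi$), with the field set to zero at $x$. An added constraint cannot lower the lowest eigenvalue. Hence the zeros of $P$ are at least $\lambda_1$, and those of $Q$ and $\chi$ are at least $\lambda_2$.

Put $\chi_n(x)=\chi(x,\lambda_n)=\psi_n/c_n$. It suffices to prove

$$
\kappa\,\chi_2(x)\le x\,\chi_1(x),\qquad 0\le x\le1.\tag{17}
$$

Indeed, $u\ge0$ for $s<\lambda_2$, so (17) gives

$$
\int x\psi_1u\,d\sigma\ge c_1\kappa\int\chi_2u\,d\sigma=\frac{c_1\kappa}{\lambda_2-s}.
$$

Inserting this in (5) gives (13). We prove (17) separately in two regions.

*The region $x\ge g_A$.* Let $J=\int\chi_1'^2dx$. Then $J=\lambda_1/c_1^2=f_\pi^2/f_\rho^2=(1-g_A)/C$. The Cauchy–Schwarz inequality gives $\chi_1(x)^2\le(1-x)J$. Applying (16) to $\chi/(1-x)$, we obtain

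$$
\frac{\chi_2}{\chi_1}\le\Big(\frac{\chi_1}{1-x}\Big)^{r-1}\le\min\left\{1,\Big(\frac J{1-x}\Big)^{(r-1)/2}\right\}.
$$

The second entry is convex in $x$. It equals $C^{-(r-1)/2}$ at $x=g_A$ and 1 at $x=1-J\ge g_A$. By the definition of $\kappa$, it is at most $x/\kappa$ at both points, and so also between them. For $x\ge1-J$ we have $1\le x/\kappa$. This proves (17) in the first region.

*The region $0<x\le g_A$.* Functions written without an argument are now taken at $s=\lambda_1$, and a dot means $\partial_s$. Equation (4) gives

$$
\chi_1=(1-g_A)E_AP,\qquad \chi_2=(r-1)E_V(\lambda_2)Q(x,\lambda_2).
$$

Put $Y=E_VQ/x$ and $W=E_AP$. Applying (16) to $E_V(s)Q(x,s)/x$, we get

$$
\frac{\chi_2}{x\chi_1}\le r\,\frac{Y^r}{W}=r\,(YW)^{(r-1)/2}\Big(\frac YW\Big)^{(r+1)/2}.
$$

Since $P\le1$ and $Q/x\le1$, we have $YW\le1/C$. If $Y\le W$, the right-hand side is at most $rC^{-(r-1)/2}\le1/\kappa$. It remains to show that $Y\le W$.

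Consider the axial Green function at coincident points,

$$
G(s)=\frac{Q\chi}{D_A}=PQ-Q^2\frac{D_V}{D_A}={\rm const}+\sum_{n\ \rm even}\frac{\psi_n(x)^2}{\lambda_n-s},
$$

where all functions in this formula are taken at general $s$. It satisfies $G(0)=x(1-x)$. At $s=\lambda_1$ the factor $D_V$ vanishes, so

$$
G=PQ\le x,\qquad \lambda_1(1-g_A)\big[\dot G-\partial_s(PQ)\big]=Q^2E_V/E_A.\tag{18}
$$

We bound the two derivatives by convexity.

The pole expansion shows that $(1-s/\lambda_2)G(s)$ is concave for $s<\lambda_2$. Its slope at $\lambda_1$ is therefore at most the slope of its chord over $[0,\lambda_1]$. This gives

$$
\lambda_1(1-g_A)\dot G\le G-x(1-x).
$$

The polynomial $P(x,s)Q(x,s)$ has only real zeros, all at least $\lambda_1$. It is thus convex on $[0,\lambda_1]$, and it equals $x$ at $s=0$. This gives

$$
-\lambda_1\partial_s(PQ)\le x-G.
$$

Inserting both estimates in (18), we find

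$$
Q^2E_V/E_A\le g_AG-x(g_A-x)\le g_AG-G(g_A-x)=xPQ.
$$

The second step uses $G\le x\le g_A$. The result is $Y\le W$, which completes the proof of (13).

### C. Optimality

Add to a chain a pair of sites at $\pm(1-\varepsilon)$ with weight $1/(\varepsilon M^2)$, where $M^2>\lambda_2$. At the new site $\chi=\varepsilon$, and the slope of $\chi$ is multiplied by $1-s/M^2$.

As $\varepsilon\to0$, the function $\chi$ in the interior acquires this factor, and so do $D_V$ and $D_A$. Two new levels appear at $M^2$. The normalized $\rho$ and $a_1$ modes in the interior, and hence $X_2$, are unchanged. The constants $c_1$ and $c_2$ are divided by $1-\lambda_1/M^2$ and $1-\lambda_2/M^2$.

Start from two sites and repeat this step $\ell$ times, with $M$ chosen so that $(1-\lambda_1/M^2)^{-2\ell}=C$. For $\ell\to\infty$, $c_2$ is multiplied by $C^{r/2}$ at fixed $X_2$. Thus neither (14) nor the lower bound in (12) can be improved.

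### D. Strong couplings

We use the Thomas–Reiche–Kuhn argument. The function $x\psi_1$ vanishes at both ends and agrees with $\sum X_n\psi_n$ at the sites. The latter function is linear between sites, so it has the smaller Dirichlet integral:

$$
\sum\lambda_nX_n^2\le\int\big[(x\psi_1)'\big]^2dx=\int\psi_1^2dx+\int\psi_1'\,(x^2\psi_1)'dx=\int\psi_1^2dx+\lambda_1\sum X_n^2 .
$$

Wirtinger's inequality gives $\int\psi_1^2dx\le(4/\pi^2)\int\psi_1'^2dx=4\lambda_1/\pi^2$. Together with (8), this is (15).

### E. The first two excitations

For $N=4$ the chain can be solved explicitly. In the variables $\sqrt{\sigma_j}\,\psi(x_j)$, with the outer site first, the vector and axial mass matrices are symmetric $2\times2$ matrices. They differ only in the lower diagonal entry. Their traces and determinants fix the common upper entry $\alpha$ and the common off-diagonal entry $-\delta$:

$$
\alpha=\frac{\lambda_2\lambda_4-\lambda_1\lambda_3}{\lambda_2+\lambda_4-\lambda_1-\lambda_3},\qquad\delta^2=(\alpha-\lambda_1)(\lambda_3-\alpha).
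$$

The static solutions $1$ and $x$ are proportional, with the same factor, to the first columns of the two inverse matrices. Their ratios give the positions of the sites:

$$
x_{\rm in}=\frac{\lambda_1\lambda_3}{\lambda_2\lambda_4},\qquad x_{\rm out}=x_{\rm in}\frac{\lambda_2+\lambda_4-\alpha}{\lambda_1+\lambda_3-\alpha}.
$$

Each eigenvector is proportional to $(1,(\alpha-\lambda_n)/\delta)$. After normalization, $c_n$ is a common multiple of its outer component. For $\eta_n=c_nX_n/c_1$ this gives

$$
\eta_2=\frac{\lambda_4-\alpha}{\lambda_4-\lambda_2}\Big(x_{\rm out}+x_{\rm in}\frac{\alpha-\lambda_2}{\lambda_3-\alpha}\Big),\qquad\eta_4=x_{\rm out}-\eta_2 .
$$

The mixing parameter of [2] is the ratio of the two residues:

$$
\beta_{a_1'}=\frac{R_4}{R_2}=\frac{\eta_4(\lambda_4-\lambda_1)}{\eta_2(\lambda_2-\lambda_1)}.\tag{19}
$$

## IV. Decay width

The spin-0 part of (6) enters the rate with the factor $m_\pi^4/(s-m_\pi^2)^2<10^{-3}$, and we drop it. The spin-1 part has the same tensor structure as in [2], so the phase-space integral given there applies. It can be written as

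$$
\frac{d\,{\rm Br}}{ds}=\frac{B_0\,w(s)\,\gamma(s)}{2\pi f_\pi^2\,s}\,|\Phi(s)|^2,\qquad
\gamma(s)=\frac{\sqrt\Lambda}{24\pi s}\Big(3+\frac\Lambda{4sm_\rho^2}\Big).\tag{20}
$$

Here $\Lambda=(s-s_+)(s-s_-)$ with $s_\pm=(m_\rho\pm m_\pi)^2$, and

$$
w(s)=\Big(1-\frac s{m_\tau^2}\Big)^2\Big(1+\frac{2s}{m_\tau^2}\Big),\qquad B_0=\frac{{\rm Br}(\tau\to\nu_\tau\pi)}{(1-m_\pi^2/m_\tau^2)^2}.
$$

The strong widths are $\Gamma(a_n\to\rho\pi)=g_n^2\gamma(\lambda_n)/m_n$.

At leading order in $1/N_c$ the resonances are narrow and their contributions add. The only two-body decay of the $a_1$ in (1) is $\rho\pi$, shared equally between the two charge modes. Therefore

$$
{\rm Br}\ge B_1\equiv\frac12B_0\,w(m_{a_1}^2)\,\frac{f_{a_1}^2}{f_\pi^2},\tag{21}
$$

and (12) bounds $B_1$ from both sides.

To include finite widths we use the $K$-matrix prescription [16] in the spin-1 part:

$$
\Phi\to\frac{\Phi}{1-i\gamma K},\qquad K(s)=\sum_{n\ \rm even}\frac{g_n^2}{\lambda_n-s},\tag{22}
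$$

with $\gamma=0$ below threshold. The new form factor obeys the elastic unitarity relation ${\rm Im}\,\Phi=\gamma T^*\Phi$, where $T=K/(1-i\gamma K)$. PCAC and the soft-pion theorem remain exact. The real parts of the loops are neglected.

For $\lambda_1\le s<\lambda_2$, the ratio $(\lambda_n-\lambda_1)/(\lambda_n-s)$ is largest at $n=2$. Equation (15) then gives

$$
0<K\le\frac{\hat g^2}{\lambda_2-s},\qquad \hat g^2=\frac{4\lambda_1(\lambda_2-\lambda_1)}{\pi^2f_\pi^2}.
$$

In particular $g_2\le\hat g$. Combining this with (13), we obtain a bound on the finite-width spectrum below the $a_1$ mass, again for every chain:

$$
\Big|\frac{\Phi}{1-i\gamma K}\Big|^2\ge\frac{f_\rho^2m_\rho^2}{f_\pi^2}\;\frac{\big[m_{a_1}^2-s+\kappa(s-m_\rho^2)\big]^2}{(m_{a_1}^2-s)^2+\gamma^2\hat g^4}.\tag{23}
$$

## V. Numerical results

All numbers below follow from the closed formulas by elementary arithmetic. We use $f_\pi=92.2$ MeV, $m_\pi=139.6$ MeV, $m_\tau=1776.9$ MeV and $B_0=10.95\%$. The masses of $\rho$, $a_1$, $\rho(1450)$ and $a_1(1640)$ are 775.3, 1230, 1465 and 1655 MeV. The width $\Gamma(\rho\to e^+e^-)=7.04$ keV gives $f_\rho=156.4$ MeV [1].

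### A. Ground states contribution

Two sites give $f_\rho=119$ MeV and $B_1=1.9\%$, both far too small.

Axial excitations alone cannot repair this. If the $\rho$ is the only vector state and has its NJL coupling, the first Weinberg sum rule [17] fixes the total spin-1 axial weight at $f_\pi^2g_A/(1-g_A)$. Since $w\le w(s_+)=0.826$, it follows that ${\rm Br}\le3.0\%$ for any axial states with any widths. The 5.8% of [2] thus requires changes in the vector channel as well.

The substitution of [2] also shifts the form factor at $s=m_\rho^2$. In units of $g_\rho f_\pi$, its soft-pion value $1/(1-g_A)$ changes by

$$
-\frac{\beta_{a_1'}}{1+\beta_{a_1'}}\left(\frac{g_A^2}{1-g_A}-\frac{g'^2}{1-g'}\right),\qquad g'=\frac{m_\rho^2}{m_{a_1'}^2}.
$$

For $\beta_{a_1'}=-0.56$ this is a 15% violation of the theorem.

### B. Excited states contribution

Table I evaluates the bounds. In all three rows $\kappa<1-f_\pi^2/f_\rho^2=0.652$, so (14) applies.

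**Table I.** Lower bounds for an arbitrary number of excitations.

| $m_{a_1}$ (MeV) | $C$ | $\kappa$ | $R_2/R_2^{\rm NJL}\ge$ | $B_1^{\rm NJL}$ (%) | $B_1\ge$ (%) |
|---|---|---|---|---|---|
| 1190 | 1.657 | 0.598 | 1.81 | 2.33 | 7.65 |
| 1230 | 1.735 | 0.603 | 2.00 | 1.92 | 7.67 |
| 1299 | 1.853 | 0.622 | 2.38 | 1.36 | 7.67 |

The bound on $B_1$ hardly depends on $m_{a_1}$, but it scales as $f_\rho^{2r}$. A narrow-width reading of $\tau\to\nu_\tau\pi\pi$ gives $f_\rho=148$ MeV and lowers the bound to 5.8%.

For the central inputs, with no excitation lighter than 1465 MeV, Eqs. (12) and (15) also give

$$
B_1\le14.8\%,\qquad \Gamma(a_1\to\rho\pi)\le0.52\ {\rm GeV}.
$$

The four-site chain uses only $f_\pi$ and the four masses. With $\lambda_n=0.6010,\ 1.5129,\ 2.1462,\ 2.7390$ GeV$^2$, one finds $\alpha=1.8967$ GeV$^2$, $x_{\rm in}=0.3113$, $x_{\rm out}=0.8620$, $\eta_2=0.9211$ and $\eta_4=-0.0591$. In GeV units,

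$$
\Phi=0.184+\frac{1.119}{\lambda_2-s}-\frac{0.168}{\lambda_4-s},\qquad
K=\frac{19.51}{\lambda_2-s}+\frac{0.969}{\lambda_4-s}.\tag{24}
$$

This gives $\beta_{a_1'}=-0.15$, $R_2/R_2^{\rm NJL}=3.09$, $f_\rho=158$ MeV and $\Gamma(a_1\to\rho\pi)=386$ MeV.

The $\rho\pi$ width of the $a_1(1640)$ is only 22 MeV. To represent its other decays we replace $\lambda_4$ by $\lambda_4-10.24\,i\gamma(s)$ in (24), which gives it the measured total width of 254 MeV [1]. This is the only further input.

Table II lists the spectrum at equal steps of $t=\sqrt{s-s_+}$. The integrand is smooth in $t$, and the trapezoidal rule gives ${\rm Br}=(0.3\ {\rm GeV})\sum t\,d{\rm Br}/ds$.

**Table II.** The spectrum $d\,{\rm Br}/ds$ in %/GeV$^2$ for the four-site chain, the same with the $a_1(1640)$ poles removed from (24), and the general lower bound (23).

| $t$ (GeV) | $s$ (GeV$^2$) | $10^2\gamma$ | four sites | no $a_1'$ pole | bound |
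|---|---|---|---|---|---|
| 0.15 | 0.859 | 0.469 | 2.93 | 3.23 | 2.35 |
| 0.30 | 0.927 | 0.938 | 5.97 | 6.56 | 4.31 |
| 0.45 | 1.039 | 1.397 | 9.19 | 10.02 | 5.42 |
| 0.60 | 1.197 | 1.835 | 12.06 | 12.94 | 5.10 |
| 0.75 | 1.399 | 2.245 | 11.81 | 12.20 | 3.30 |
| 0.90 | 1.647 | 2.630 | 6.82 | 6.52 | – |
| 1.05 | 1.939 | 2.992 | 2.57 | 2.17 | – |
| 1.20 | 2.277 | 3.341 | 0.77 | 0.54 | – |
| 1.35 | 2.659 | 3.683 | 0.12 | 0.09 | – |
| Br (%) | | | 9.7 | 9.8 | 2.9 ($s<m_{a_1}^2$ only) |

These results support the following observations.

1) The enhancement of the $a_1$ pole assumed in [2] is a necessary property of every chain with the measured $f_\rho$. It is at least a factor 2.0 in the residue, whatever the number and masses of the excitations.

2) The $\rho(1450)$ matters more than the $a_1(1640)$. By (10), they multiply $f_{a_1}^2$ by 3.39 and 2.23, respectively.

3) The $a_1(1640)$ pole itself changes the rate by only about 1%, compared with 16–20% in [2]. It lowers the spectrum below the $a_1$ mass and raises it above.

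4) The calculated $f_\rho=158$ MeV and $\Gamma_{a_1}=386$ MeV agree with the measured 156 MeV and $380\pm80$ MeV [18]. Neither was an input to the four-site solution.

5) In this model the $a_1$ reaches three pions only through $\rho\pi$. The value 9.7% should therefore be compared with the full three-pion ratios, 9.0% and 9.3% [1]. Isobar fits assign about 68% of the rate to $S$-wave $\rho\pi$ [19], and the model cannot describe that division.

6) Finite widths reduce the four-site result from $B_1=14.5\%$ to 9.7%. Corrections in $1/N_c$ are thus of order 30%, and the close agreement with experiment should not be read as the accuracy of the model. At finite width, the bound is (23) rather than Table I.

## VI. Conclusions

The NJL amplitude for $\tau\to\nu_\tau\rho^0\pi^-$ extends to any number of spin-1 radial excitations while keeping its chiral constraints. In this extension the estimated rescaling of the $a_1$ pole is replaced by the optimal inequality (14), which involves only measured ground-state quantities. The leading-order $a_1$ rate is bounded from both sides, the $a_1$ width from above, and the finite-width spectrum below the $a_1$ mass from below. With the first two excitations, the mixing parameter, the $a_1$ width and the spectrum follow from the masses.

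The scope of these results is limited in several ways. For $N>2$ we have not derived (1) from a four-quark interaction. Such chains lack the dimension-six term of the QCD left-right correlator [13], so they can serve only as low-energy models. The four-site chain gives $g_{\rho\pi\pi}=4.7$, close to the two-site value 4.6 but below the observed 6.0. It also leaves no room for the $\rho(1700)$, whose inclusion as a fifth level would raise $f_\rho$ to 177 MeV. Scalar mesons, the $\rho$ width and the $\pi(1300)$ are omitted, the last being suppressed by PCAC [2].

A partial-wave measurement of the $\rho\pi$ spectrum above $s=2$ GeV$^2$ would test the value $\beta_{a_1'}=-0.15$ directly.
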